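# A short proof that partition congruences on semiprime progressions are scarce

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\ell\ge5$ be prime. Ahlgren and Beckwith proved that the primes $Q$ admitting a nontrivial congruence $p(\ell Qn+\beta)\equiv0\pmod\ell$ have density zero. We give a short proof from classical facts about modular forms. Its core is a computation in $\mathrm{SL}_2(\mathbb F_Q)$, which applies to half-integral weight forms of any weight and level.

## 1. Introduction

Let $p(n)$ be the partition function, with $p(n)=0$ for $n<0$. Density means natural density in the set of primes.

**Theorem 1** (Ahlgren–Beckwith [1]). *Let $\ell\ge5$ be prime. Consider the primes $Q$ for which there is an integer $\beta$ with*
$$p(\ell Qn+\beta)\equiv0\pmod\ell\quad\text{for all }n,\tag{1}$$
*where we require $24\beta\not\equiv1\pmod\ell$ if $\ell\in\{5,7,11\}$. These primes have density zero.*

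### Previous work

Kiming and Olsson [7] and Ahlgren and Boylan [3] showed that Ramanujan's three congruences are the only ones of the form $p(\ell n+\beta)\equiv0\pmod\ell$. Ahlgren, Beckwith and Raum [2] proved a dichotomy which gives Theorem 1 for $17\le\ell<10{,}000$.

The only proof for all $\ell$ that I know is the one in [1]. It works with certain level one cusp forms $f_{\ell,\delta}$. Besides [3] and [7], it uses four theorems:

1. Radu's theorem that congruences propagate along square classes [8];
2. Radu's theorem that (1) forces $\left(\frac{1-24\beta}{\ell}\right)\ne1$ [9];
3. [2, Theorem 1.5], which excludes $Q\mid24\beta-1$ and relates $f_{\ell,\delta}|U_Q$ to $f_{\ell,\delta}|V_Q$;
4. Dicks's classification of the level one forms of bounded weight that are supported on finitely many square classes modulo $\ell$ [6].

### What is new

Our proof assumes none of these four theorems. Radu's second theorem, the $U_Q$–$V_Q$ relation and the forms $f_{\ell,\delta}$ drop out entirely. The rest is replaced by one lemma about $\mathrm{SL}_2(\mathbb F_Q)$, applied to two different ends, and by a short filtration argument needed only for $\ell\equiv23\pmod{24}$. No classification of forms, Shimura lift or Galois representation is used.

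The argument also proves the following statement, which to my knowledge is new. The term *form of level $N$* is defined in §2. It allows any half-integral weight and poles at the cusps.

**Theorem 2.** *Let $\ell$ be an odd prime, and let $f=\sum A(n)q^n$ be a form of level $N$, where $4\ell\mid N$. Put*
$$S(f)=\{n: A(n)\not\equiv0\pmod\ell\}.$$
*Suppose that some prime $R\nmid N$ occurs to an odd power in some nonzero $n_0\in S(f)$. Then, for all primes $Q$ outside a set of density zero, $S(f)$ meets every residue class modulo $Q$.*

### Sources of ideas

Applying the $q$-expansion principle to partition congruences is Radu's idea [8, 9], and its formulation through finite group representations is Raum's [10, 11]. Versions of Lemma 3(a) and (b) appear in [2, 8, 10, 11]. Isolating one square class and then arguing from the level is a device found in [4]. The closing count of primes is that of [1], and the use of filtrations follows [3, 7].

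## 2. Classical tools

Put $q=e^{2\pi i\tau}$ and $\vartheta(\tau)=\sum_{n\in\mathbb Z}q^{n^2}$. For $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma_1(4)$ we have [13]
$$j(\gamma,\tau):=\frac{\vartheta(\gamma\tau)}{\vartheta(\tau)}=\Big(\frac cd\Big)(c\tau+d)^{1/2}.\tag{2}$$

Let $4\mid N$. A *form of level $N$* is a function $f=\sum A(n)q^n\in\mathbb Z((q))$, holomorphic on the upper half-plane and meromorphic at the cusps, such that for some odd integer $\kappa$
$$f(\gamma\tau)=j(\gamma,\tau)^\kappa f(\tau)\qquad(\gamma\in\Gamma_1(N)).$$
For example, $1/\eta(24\tau)=\sum p(m)q^{24m-1}$ is a form of level $576$.

**Restriction to a progression.** *If $f$ is a form of level $N$, then $\sum_{n\equiv r\ (M)}A(n)q^n$ is a form of level $NM^2$.*

This is the usual twisting computation. The series is a linear combination of the translates $f(\tau+s/M)$. Conjugation by such a translation sends $\gamma\in\Gamma_1(NM^2)$ to an element of $\Gamma_1(N)$ with bottom row $(c,\,d-cs/M)$, and the symbol in (2) is unchanged.

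**The $q$-expansion principle** (Deligne–Rapoport [5, VII, Corollaire 3.12]; see also [2, §2]). *Let $\mathcal O$ be the local ring of $\mathbb Q(e^{2\pi i/K})$ at a prime above $\ell$, and let $\ell^m$ be the exact power of $\ell$ dividing $K$. If a weakly holomorphic modular form $G$ of integral weight $k$ on $\Gamma(K)$ has Fourier coefficients in $\mathcal O$, then so does $G|_k\gamma$ for every $\gamma\in\Gamma_0(\ell^m)$.*

This is usually stated for holomorphic forms. Multiplying by a power of $\Delta=\eta^{24}$ gives the version above.

Our only other tools are the prime number theorem for arithmetic progressions and the basic properties of filtrations, recalled in §5. All of these tools also underlie the earlier proof.

## 3. The support modulo one prime

**Lemma 3.** *Let $\ell$ be an odd prime, and let $f$ be a form of level $N$ with $4\ell\mid N$ and $S(f)\neq\emptyset$. Let $Q\nmid N$ be prime. Then the image of $S(f)$ in $\mathbb F_Q$*

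- (a) *is stable under multiplication by nonzero squares;*
- (b) *contains $0$;*
- (c) *contains a nonzero element.*

*Proof.* Put $\chi=\left(\frac{\cdot}{Q}\right)$, $k=(\kappa+1)/2$, and
$$G(\tau)=\vartheta(\tau)f(\tau/Q).$$
Let $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\Gamma(N)$ with $Q\mid b$. Then $(\gamma\tau)/Q=\gamma'(\tau/Q)$, where $\gamma'=\left(\begin{smallmatrix}a&b/Q\\Qc&d\end{smallmatrix}\right)\in\Gamma_1(N)$. Since $d\equiv1\pmod4$, formula (2) and quadratic reciprocity give $j(\gamma',\tau/Q)=\chi(d)j(\gamma,\tau)$. As $\kappa$ is odd,
$$G|_k\gamma=\chi(d)\,G.\tag{3}$$
In particular, $G$ is weakly holomorphic of weight $k$ on $\Gamma(NQ)$.

Take $K=NQ$ in the $q$-expansion principle, and let $\pi$ generate the maximal ideal of $\mathcal O$. Let $L$ be the module of weakly holomorphic forms of weight $k$ on $\Gamma(NQ)$ with coefficients in $\mathcal O$. By the principle, $\Gamma(N)$ preserves $L$. Hence
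$$\Gamma(N)/\Gamma(NQ)\cong\mathrm{SL}_2(\mathbb F_Q)$$
acts on the right on $L/\pi L$, a vector space over a field of characteristic $\ell$. Let $v\neq0$ be the image of $G$. By (3),
$$v\begin{pmatrix}t&0\\ *&t^{-1}\end{pmatrix}=\chi(t)\,v\qquad(t\in\mathbb F_Q^\times).\tag{4}$$

Write $u_x=\left(\begin{smallmatrix}1&x\\0&1\end{smallmatrix}\right)$, $h_t=\left(\begin{smallmatrix}t&0\\0&t^{-1}\end{smallmatrix}\right)$ and $\zeta=e^{2\pi i/Q}$. The element $u_x$ acts by translating $\tau$ by a multiple of $N$ congruent to $x$ modulo $Q$. Therefore
$$v_r:=\frac1Q\sum_{x\in\mathbb F_Q}\zeta^{-rx}\,vu_x\quad\text{is the reduction of}\quad\vartheta(\tau)\sum_{n\equiv r\ (Q)}A(n)q^{n/Q}.$$
Since $\vartheta$ is a unit in $\mathbb Z[[q]]$, the class $r$ meets $S(f)$ if and only if $v_r\ne0$.

(a) From $u_xh_t=h_tu_{x/t^2}$ and (4) we get $v_rh_t=\chi(t)\,v_{t^2r}$. So $v_r\neq0$ implies $v_{t^2r}\neq0$.

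(b) Let $\sigma=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. For $x\ne0$ we have $u_x\sigma=\left(\begin{smallmatrix}x&0\\1&x^{-1}\end{smallmatrix}\right)u_{-1/x}$, so
$$Q\,v_0\sigma=v\sigma+\sum_{x\ne0}\chi(x)\,vu_{-1/x}.$$
Apply $\frac1Q\sum_yu_y$ to the right side. The vector $v\sigma$ is unchanged by (4), because $\sigma u_y\sigma^{-1}$ is lower unipotent. The sum becomes $\sum_{x\neq0}\chi(x)v_0=0$. The result is $v\sigma\neq0$, so $v_0\ne0$.

(c) Otherwise $v=v_0$, so $v$ is fixed by the upper unipotent matrices. By (4) it is also fixed by the lower unipotent matrices. These together generate $\mathrm{SL}_2(\mathbb F_Q)$. But $vh_t=-v\ne v$ when $t$ is a nonsquare. ∎

## 4. Proof of Theorem 2

Write $S=S(f)$.

**Step 1: $S$ meets infinitely many classes of $\mathbb Q^\times/\mathbb Q^{\times2}$.**

Suppose not. Let $t_0,t_1,\dots,t_m$ be the distinct squarefree parts, with sign, of the nonzero elements of $S$, where $t_0$ is that of $n_0$. By hypothesis $R\mid t_0$.

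For $i\ge1$ the integer $n_0t_i$ is not a square. Choose an odd prime $r_i\ne R$ with $\left(\frac{n_0t_i}{r_i}\right)=-1$, and put $M=r_1\cdots r_m$. If $n\equiv n_0\pmod M$, then $\left(\frac{nt_i}{r_i}\right)=-1$, so $n$ is not $t_i$ times a square.

Thus every element of $S\cap(n_0+M\mathbb Z)$ is $t_0$ times a square, and so is divisible by $R$. But this nonempty set is the support of a form of level $NM^2$, and $R\nmid NM^2$. This contradicts Lemma 3(c) at the prime $R$.

**Step 2: counting primes.**

Fix $s\ge1$. By Step 1, there are $n_1,\dots,n_s\in S$ that are linearly independent in the $\mathbb F_2$-vector space $\mathbb Q^\times/\mathbb Q^{\times2}$. No nonempty subproduct of them is a square. By quadratic reciprocity and the prime number theorem for progressions, each of the $2^s$ sign patterns
$$\Big(\Big(\frac{n_1}Q\Big),\dots,\Big(\frac{n_s}Q\Big)\Big)$$
therefore occurs for a set of primes $Q$ of density $2^{-s}$.

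If $Q\nmid N$ and both signs occur, then $S$ meets every class modulo $Q$, by Lemma 3(a) and (b). So the primes for which $S$ misses a class have upper density at most $2^{1-s}$. Let $s\to\infty$. ∎

## 5. Proof of Theorem 1

We recall the standard facts about level one forms modulo a prime $\ell\ge5$ ([14, §3], [12, §§1–2]). Let $\mathcal M_k\subset\mathbb F_\ell[[q]]$ consist of the reductions of the holomorphic forms of weight $k$ on $\mathrm{SL}_2(\mathbb Z)$ with integer coefficients. For $0\neq g\in\mathcal M_k$, the *filtration* $w(g)$ is the least $k'$ with $g\in\mathcal M_{k'}$. Put $D=q\,\frac{d}{dq}$ and $\big(\sum B(n)q^n\big)|U=\sum B(\ell n)q^n$.

- **(F1)** $w(g)\equiv k\pmod{\ell-1}$.
- **(F2)** $Dg\in\mathcal M_{k+\ell+1}$. If $\ell\nmid w(g)$, then $Dg\neq0$ and $w(Dg)=w(g)+\ell+1$.
- **(F3)** $g|U\in\mathcal M_k$. If $g|U\neq0$, then $w(g|U)\le\ell+(k-1)/\ell$.

Iterating (F2) gives:
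$$\text{if } w(g)\equiv\rho\pmod\ell\text{ with }1\le\rho\le\ell-i,\text{ then } w(D^ig)=w(g)+i(\ell+1).\tag{5}$$

With $\delta=(\ell^2-1)/24$, we have
$$\Delta^\delta=\frac{\eta(\tau)^{\ell^2}}{\eta(\tau)}\equiv\eta(\ell^2\tau)\sum_mp(m)q^{(24m-1)/24}\pmod\ell.\tag{6}$$

### Reduction to Theorem 2

There are finitely many classes $\beta$ modulo $\ell$, so we may fix one class $\beta_0$ allowed in Theorem 1. The series
$$f=\sum_{m\equiv\beta_0\ (\ell)}p(m)q^{24m-1}$$
is a form of level $576\ell^2$. Its support $S=S(f)$ is nonempty by [3, 7]; the appendix reproves this.

If (1) holds with $\beta\equiv\beta_0\pmod\ell$ and $Q\nmid6\ell$, then $S$ misses the class $24\beta-1$ modulo $Q$. By Theorem 2, it suffices to show that some prime $R\nmid6\ell$ occurs to an odd power in some element of $S$.

Suppose not. Every element of $S$ is at least $-1$ and is congruent to $-1$ modulo $24$. In particular it is prime to $6$ and is not a square. So every positive element of $S$ has the form $\ell y^2$.

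There is a positive element, since $S\ne\{-1\}$ by Lemma 3(b). Hence $\ell\equiv23\pmod{24}$ and $24\beta_0\equiv1\pmod\ell$. It follows that $-1\notin S$, and so
$$\emptyset\neq S\subset\{\ell y^2:y\in\mathbb Z\}.\tag{7}$$

### Excluding (7)

Let $F$ be the reduction of $\Delta^\delta|U$. By (6),
$$F=\eta(\ell\tau)\sum_{n\in S}p\Big(\frac{n+1}{24}\Big)q^{n/(24\ell)}\quad\text{in }\mathbb F_\ell[[q]].\tag{8}$$
This is nonzero and has no constant term. Now $\ell-1$ divides $12\delta$. By (F1) and (F3), $w(F)$ is therefore a positive multiple of $\ell-1$ smaller than $3\ell/2$. So $w(F)=\ell-1$.

By (F2), $DF\ne0$. Thus $F$ has an exponent prime to $\ell$, and $H=D^2F$ is a nonzero element of $\mathcal M_{3\ell+1}$. By (F1),
$$w(H)\in\{4,\ \ell+3,\ 2\ell+2,\ 3\ell+1\}.$$
These values are $4,3,2,1$ modulo $\ell$. Since $\ell\geq23$, (5) gives
$$w(D^{(\ell-1)/2}H)>w(H).$$

On the other hand, (7) and (8) show that $24m$ is a square modulo $\ell$, possibly zero, for every exponent $m$ of $F$. The exponents of $H$ are those prime to $\ell$. Euler's criterion then gives $D^{(\ell-1)/2}H=\left(\frac{24}\ell\right)H$, which has the same filtration as $H$. This contradiction proves Theorem 1. ∎

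**Remark.** Nothing changes if (1) is required only for large $n$. By Lemma 3(b), the support of $1/\eta(24\tau)$ on any progression is either empty or contains a nonzero multiple of every large prime. So it is empty whenever it is finite.

## Appendix. The support is nonempty

The following known result is itself a consequence of Theorem 1, and [1] quotes it. We include a condensed version of the original arguments, so that the proof above rests only on the classical tools already listed and two more standard facts.

- **(F4)** The algebra $\sum_k\mathcal M_k$ is graded by the weight modulo $\ell-1$ [14].
- **(F5)** A nonzero element of $\mathcal M_k$ vanishes to order at most $k/12$ at $q=0$.

**Proposition** (Kiming–Olsson [7], Ahlgren–Boylan [3]). *If $\ell\geq5$ is prime and $p(\ell n+\beta_0)\equiv0\pmod\ell$ for all $n$, then $24\beta_0\equiv1\pmod\ell$ and $\ell\le11$.*

*Proof.* Let $g=q^\delta+q^{\delta+1}+\cdots$ be the reduction of $\Delta^\delta$, and put $k=12\delta$. Since $\ell\nmid\delta$, each $D^ig$ vanishes to order exactly $\delta$. So $w(D^ig)\ge k$ by (F5). In particular $w(g)=k\equiv(\ell-1)/2\pmod\ell$. By (6), $g$ has no exponent congruent to $s=\beta_0+\delta$ modulo $\ell$.

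Suppose $s\not\equiv0\pmod\ell$. The sum $\sum_{i=1}^{\ell-1}x^i$ vanishes for all $x\neq1$ in $\mathbb F_\ell$, so $\sum_{i=1}^{\ell-1}s^{-i}D^ig=0$. By (F4), the terms with $i=1$ and $i=(\ell+1)/2$ must cancel each other. But they have different filtrations, by (5). Hence $s\equiv0$, which means that $24\beta_0\equiv1\pmod\ell$ and $D^{\ell-1}g=g$.

Now suppose $\ell\ge13$. Put $e=(\ell+3)/2$ and $h=D^eg$. This has weight
$$k+e(\ell+1)=k+4+\tfrac{\ell+5}2(\ell-1).$$
Since $w(h)\ge k$, we have $w(h)=k+4+u(\ell-1)$ with $0\le u\le(\ell+5)/2$. Thus $w(h)\equiv(\ell+7)/2-u\pmod\ell$.

If $u\ge1$, then (5) applies to $h$ with $i=(\ell-5)/2$. It gives $w(D^{\ell-1}g)>k$, which is false. So $h\in\mathcal M_{k+4}$, and (F5) forces $h=\delta^eE_4\,g$, where $E_4=1+240q+\cdots$ is the Eisenstein series of weight $4$.

Comparing coefficients of $q^{\delta+1}$ and using $\delta^{-1}\equiv-24$, we get
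$$241\equiv(1+\delta^{-1})^e\equiv(-23)^e\equiv529\Big(\frac{-23}\ell\Big)\pmod\ell.$$
This fails for $\ell=23$. For other $\ell$ it says that $\ell$ divides $288=2^5\cdot3^2$ or $770=2\cdot5\cdot7\cdot11$, contrary to $\ell\ge13$. ∎
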